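\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\dpr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Blow-up for anisotropic nonlinear Schr\"odinger models]{Finite time blow-up and strong instability of the solitary waves for anisotropic nonlinear Schr\"odinger models}
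\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
$$
\ii u_t-\p_{xx}u+(-\p_{yy})^su=|u|^{p-2}u\quad\text{in }\R\times\R^2
$$
with $\frac12<s<1$. Its ground states are known to be spectrally unstable when $p$ exceeds the mass critical exponent $p_m$. We prove that they are unstable by finite time blow-up for all energy subcritical $p>p_m$ outside an explicit interval, adjacent to $p_m$, of length $O((1-s)^2)$.

We also prove a blow-up theorem for data of negative energy. For the cubic and quintic equations it says that, for every $s\in(\frac12,1)$, every solution of negative energy in the energy space blows up in finite time. No symmetry and no spatial decay are assumed. The main tool is a virial inequality for the fractional Laplacian with a weight that depends on the solution.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the formation of singularities for the focusing equation
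\begin{equation}\label{nls}
\ii u_t-\p_{xx}u+(-\p_{yy})^su=|u|^{p-2}u\quad\text{in }\R\times\R^2,
\end{equation}
where $0<s<1$ and $2<p<p_s:=\frac{2(1+s)}{1-s}$. The model with $s=\frac12$ goes back to Xu \cite{Xu}, and its solitary waves were studied in \cite{BIK}. Normalized solutions, blow-up criteria and boosted waves for general $s$ are discussed in \cite{EHP}. We write
$$
M=\|u\|_2^2,\quad K_x=\|\p_xu\|_2^2,\quad K_y=\|(-\p_{yy})^{\frac s2}u\|_2^2,\quad K=K_x+K_y,\quad P=\tfrac2p\|u\|_p^p .
$$
The energy space $H^{1,s}(\R^2)$ has the norm $(M+K)^{1/2}$. The mass $M$, the energy $E=\frac12(K-P)$ and the action $S_\om=E+\frac\om2M$ are conserved.

Gou, Hajaiej and Stefanov \cite[Theorem 1.1, Propositions 3.1 and 3.3]{GHS} constructed a wave $e^{-\ii\om t}\phi$ for each $\om>0$. Its profile is a positive solution of
\begin{equation}\label{profile}
-\p_{xx}\phi+(-\p_{yy})^s\phi+\om\phi=\phi^{p-1}
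\end{equation}
which is even in each variable, satisfies $x\phi\in L^2$, and minimizes $(K+\om M)/\|\cdot\|_p^2$ on $H^{1,s}\setminus\{0\}$. We call any such $\phi$ a \emph{ground state}. By \cite[Theorem 1.2]{GHS}, the wave is spectrally unstable exactly when $p>p_m:=\frac{6s+2}{s+1}$.

It is natural to ask what this instability leads to. For $s=1$ it leads to finite time blow-up \cite{BC}, because of Glassey's variance identity \cite{G}. For $s<1$ that identity survives only in the variable $x$, where it is effective only if $p\ge6$. For smaller powers, and in particular for the cubic equation, one has to use the nonlocal direction.

The known methods for fractional equations do not apply here. Boulenger, Himmelsbach and Lenzmann \cite{BHL} extended the localized virial argument of \cite{OT} to $(-\Delta)^s$, and Nguyen and Dinh \cite{ND} recently settled the mass critical case. Both works need radial symmetry, which \eqref{nls} does not preserve. The one-dimensional results \cite{L,Pa} concern mass critical solutions near the ground state. For the \emph{local} equation, symmetry and finite variance have just been removed, by Yang \cite{Y} for the cubic equation in $\R^3$ and in \cite{Z} for critical regularities $0<s_c\le\frac12$. In the local case the mass current is a multiple of the momentum density. This fails for \eqref{nls}: a lump of mass can move in the direction opposite to its momentum.

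\subsection{Main results}
From now on $\frac12<s<1$, so that $p_s>6$. The Cauchy problem is locally well-posed in $H^{1,s}$, see Proposition \ref{lwp}. We say that a solution \emph{blows up in finite time} if its maximal interval of existence is bounded. In that case $K(u(t))\to\infty$ at both ends. Set
$$
\kappa_s=(2-2s)^2(2s-1)^{\frac{2s-1}{1-s}},\qquad \Gamma=\Gamma(p)=\frac{p-2}{s(6-p)}\quad(2<p<6).
$$
The function $\Gamma$ increases from $1$ to $\infty$ on $[p_m,6)$. We define $p_m<p_1<p_2<6$ by
$$
\Gamma-1=\kappa_s\ \text{ at }p=p_1,\qquad (\Gamma-1)\Big(1-2^{-\frac{2s\Gamma}{\Gamma-1}}\Big)=\kappa_s\ \text{ at }p=p_2 .
$$
Both left hand sides are increasing in $\Gamma$. One has $p_2-p_m<2\kappa_s<8(1-s)^2$. Here are some rounded values.
$$
\begin{array}{c|cccc}
s&p_m&p_1&p_2&p_s\\\hline
0.6&3.500&3.742&3.748&8\\
0.75&3.714&3.774&3.774&14\\
0.9&3.895&3.901&3.901&38
\end{array}
$$

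\begin{theorem}[Blow-up for negative energy]\label{T1}
Let $\frac12<s<1$, $p_1<p<p_s$, and let $u_0\in H^{1,s}(\R^2)$ satisfy $E(u_0)<0$. Assume one of the following:
$$
\textup{(a)}\ \ p\le2+4s,\qquad\textup{(b)}\ \ 2+4s(1+\kappa_s)<p\le6,\qquad\textup{(c)}\ \ xu_0\in L^2(\R^2).
$$
Then the solution of \eqref{nls} with datum $u_0$ blows up in finite time.
\end{theorem}

Since $\kappa_s<4(1-s)^2\le\frac{1-s}s$, we have $s(1+\kappa_s)<1$. Hence $p_1<4$, the power $p=4$ satisfies (a), and $p=6$ satisfies (b). Thus \emph{for the cubic and quintic equations, and for all $\frac12<s<1$, negative energy alone forces finite time blow-up.}

The next result describes the data below the ground state.

\begin{theorem}[Dichotomy below the ground state]\label{T2}
Let $\frac12<s<1$, $p_2\le p<p_s$, $\om>0$, and let $\phi$ be a ground state. Let $u_0\in H^{1,s}(\R^2)$ be even in $y$, with $S_\om(u_0)<S_\om(\phi)$.
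\begin{itemize}
\item[(i)] If $\|u_0\|_p\le\|\phi\|_p$, the solution is global and bounded in $H^{1,s}$.
\item[(ii)] If $\|u_0\|_p>\|\phi\|_p$, and \textup{(a)} or \textup{(c)} holds, the solution blows up in finite time.
\end{itemize}
\end{theorem}

Part (i) is the usual potential well argument. Part (ii) applies to $u_0=\mu\phi$ with $\mu>1$, because $S_\om(\mu\phi)=(\frac{\mu^2}2-\frac{\mu^p}p)\|\phi\|_p^p<S_\om(\phi)$. This gives the following.

\begin{corollary}[Strong instability of the solitary waves]
Let $\frac12<s<1$, $p_2\le p<p_s$ and $\om>0$. For every ground state $\phi$ and every $\mu>1$, the solution with datum $\mu\phi$ blows up in finite time.
\end{corollary}

The cubic equation is included when $s\ge0.525$. Indeed, $(2s-1)^{\frac{2s-1}{1-s}}$ decreases in $s$ and is less than $\frac34$ at $s=0.525$.

\begin{rmk}
We do not reach the whole range of spectral instability. Theorem \ref{T1} leaves open $p_m<p\le p_1$, Theorem \ref{T2} leaves open $p_m<p<p_2$, and we prove nothing for $s\le\frac12$. The gap comes from Lemma \ref{vm}, whose best constant is positive for every $s<1$. To close it in Theorem \ref{T1}, one would at least have to exclude traveling waves of negative energy, and we do not know whether they exist for $p$ near $p_m$.
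\end{rmk}

\begin{rmk}
Our virial weight is a slope-constrained projection of the cumulative mass, averaged logarithmically over the slope. These two devices appear for the local equation in \cite{Z}, see also \cite{Y}, and we claim no novelty for Section \ref{s:weight} or for \eqref{virx}. Virial identities built on marginal densities go back to \cite{PV}. What is new is the treatment of the nonlocal direction, namely \eqref{viry}, and its use at positive energy. The motion of the weight contributes a term that has a favorable sign when $s=1$. For $s<1$ this term has no sign and is as large as the kinetic energy, so it has to be bounded with an explicit constant.
\end{rmk}

The paper is organized as follows. Section \ref{s:2} contains the local theory, the virial identities and the variational properties of $\phi$. In Section \ref{s:3} we construct the weight and prove the virial inequalities. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{s:4}.

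\section{Preliminaries}\label{s:2}

Replacing $u$ by $\bar u$ affects none of the statements above, so we work with
\begin{equation}\label{eq}
\ii u_t=Hu-|u|^{p-2}u,\qquad H=-\p_{xx}+(-\p_{yy})^s.
\end{equation}
Constants depend only on $s$ and $p$ unless we say otherwise. We use the positive exponents
$$
e_1=\frac{p-2}4,\qquad e_2=\frac{p-2}{4s},\qquad e_3=\frac p2-e_1-e_2 .
$$
For $p<6$ we have $e_2=\Gamma(1-e_1)$ and $e_3=(1+(2s-1)\Gamma)(1-e_1)$.

\subsection{The Cauchy problem}
Fix $r$ with $\max\{4,p-2\}<r<p_s-2=\frac{4s}{1-s}$.

\begin{proposition}\label{lwp}
For $u_0\in H^{1,s}$ there is a unique maximal solution $u\in C_tH^{1,s}\cap L^r_{t,loc}L^\infty$. It conserves $M$ and $E$, and $K(u(t))\to\infty$ at any finite end of its lifespan. If $u_0\in H^1(\R^2)$, then $u\in C_tH^1$ on the same interval. If $u_{0,n}\to u_0$ in $H^{1,s}$, then on each compact part of the lifespan of $u$ the solutions $u_n$ are eventually defined and uniformly bounded in $H^{1,s}$, and $u_n(t)\to u(t)$ in $H^{1,s}$ for every $t$.
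\end{proposition}

\begin{proof}
Let $\frac1{\tilde r}=\frac12-\frac2r$. By the choice of $r$ there are $\sigma_1>\frac1{\tilde r}$ and $\sigma_2>\frac12$ with $\sigma_1+\sigma_2/s\le1$. The Sobolev embedding, the unitarity of $e^{-\ii t(-\p_{yy})^s}$ on $L^2_y$ and the Strichartz estimate in $x$ give
$$
\|e^{-\ii tH}v\|_{L^r_tL^\infty}\lesssim\|e^{\ii t\p_{xx}}\langle\p_x\rangle^{\sigma_1}\langle\p_y\rangle^{\sigma_2}v\|_{L^r_tL^{\tilde r}_xL^2_y}\lesssim\|v\|_{H^{1,s}}.
$$
The nonlinearity is Lipschitz on $\{|u|\le A\}$ with constant $CA^{p-2}$. Hence, by \eqref{form} below, $\||u|^{p-2}u\|_X\lesssim\|u\|_\infty^{p-2}\|u\|_X$ for $X=H^{1,s}$ and for $X=H^1$. As $r>p-2$, the Duhamel map is a contraction on a ball of $L^\infty_tH^{1,s}\cap L^r_tL^\infty$, with the metric of $L^\infty_tL^2$, for a time depending only on $\|u_0\|_{H^{1,s}}$.

This gives existence, uniqueness, the blow-up alternative and Lipschitz dependence in $L^2$. The last property, applied to translates of $u$, propagates $H^1$ regularity. The conservation laws follow by mollification, since $|u|^{p-2}u\in L^1_{t,loc}H^{1,s}$. Finally, $u_n(t)\to u(t)$ in $L^2$, hence in $L^p$. Conservation of energy then gives $K(u_n(t))\to K(u(t))$, and the argument can be iterated.
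\end{proof}

\subsection{Densities, currents and virial identities}
We regard a function on $\R^2$ as a function $f$ of one of the variables, with values in $\mathfrak h=L^2(\R)$. The norm and the inner product of $\mathfrak h$ are $|\cdot|$ and $\dpr\cdot\cdot$, the latter linear in the first slot. In double integrals $f_i=f(y_i)$, $\delta f=f_2-f_1$ and $k=k(y_2-y_1)$. Here $k(z)=c_s|z|^{-1-2s}$ is normalized by $|\eta|^{2s}=\int_\R(1-\cos\eta z)k(z)\,dz$. With the unitary Fourier transform,
\begin{equation}\label{form}
\cE(f):=\int|\eta|^{2s}|\hat f|^2\,d\eta=\frac12\iint|\delta f|^2k .
\end{equation}
For $f\in H^1(\R;\mathfrak h)$ define $\rho=|f|^2$, $F(y)=\int_{-\infty}^y\rho$, $j=\im\dpr{f'}f$, and
$$
J(y)=2\iint_{y_1<y<y_2}\im\dpr{f_2}{f_1}\,k .
$$
The functions $j,J\in L^1\cap L^2$ depend continuously on $f\in H^1$. For $J$ this follows from Minkowski's inequality, because $\im\dpr{f_2}{f_1}=\im\dpr{\delta f}{f_1}$ and $\int_0^\infty\min\{z,1\}zk(z)\,dz<\infty$.

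\begin{lemma}\label{ident}
Let $u\in C_tH^1(\R^2)$ solve \eqref{eq} and let $f(y)=u(t,\cdot,y)$. Then $\p_tF=-J$. If $\Psi\in W^{1,\infty}(\R)$ is real and independent of time, $\theta=\Psi'$ and $\theta'\in L^2$, then
$$
\frac d{dt}\int\Psi j=B(\theta,f)-\frac{p-2}p\int_{\R^2}\theta|u|^p .
$$
Here, with $\bar\theta$ the mean of $\theta$ between $y_1$ and $y_2$,
$$
B(\theta,f)=\frac12\iint\Big[\Big((1+2s)\bar\theta-\frac{\theta_1+\theta_2}2\Big)|\delta f|^2+\frac12\,\delta\theta\,\delta\rho\Big]k .
$$
For $f(x)=u(t,x,\cdot)$ the same holds with $2j$ in place of $J$ and $\int(2\theta|f'|^2+\frac12\theta'\rho')$ in place of $B$.
\end{lemma}

\begin{proof}
We may compute with a spatial mollification of $u$, since $|u|^{p-2}u\in C_tL^2$ and all the resulting terms are continuous on $H^1$. For real $\chi$ with $\chi'\in C_c^\infty$,
$$
\frac d{dt}\int\chi\rho=\iint\im\dpr{\delta f}{\delta(\chi f)}k=\iint\delta\chi\,\im\dpr{f_2}{f_1}k=\int\chi'J,
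$$
which is the first claim. Next,
$$
\frac d{dt}\int\Psi j=\re\int_{\R^2}(2\Psi u_y+\theta u)\,\overline{(Hu-|u|^{p-2}u)} .
$$
The operator $2\Psi\p_y+\theta$ is antisymmetric and commutes with $\p_x$, so $\p_{xx}$ contributes nothing. The nonlinear term is integrated by parts. The fractional term equals
$$
\frac12\iint\Big[(\Psi_1\p_{y_1}+\Psi_2\p_{y_2})|\delta f|^2+\frac{\theta_1+\theta_2}2|\delta f|^2+\frac12\,\delta\theta\,\delta\rho\Big]k .
$$
Integrate its first part by parts on $\{|y_1-y_2|>\eps\}$. The boundary terms are $O(\eps^{2-2s})$, and $zk'(z)=-(1+2s)k(z)$, so we obtain $B$. The computation in $x$ is the classical one.
\end{proof}

Since $(-\p_{yy})^s$ drops out of the identities in $x$, the proof of Glassey's identity \cite[Section 6.5]{C} applies without change in that variable. If $u_0\in H^{1,s}$ and $xu_0\in L^2$, then $\Sigma(t)=\|xu(t)\|_2^2$ is finite and of class $C^2$, and
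\begin{equation}\label{glassey}
\Sigma''=8(K_x-e_1P).
\end{equation}

The total momentum and the total current of $g\in H^1(\R;\mathfrak h)$ are
$$
\cP(g)=\int\eta|\hat g|^2d\eta,\qquad \cJ(g)=\iint\im\dpr{g_2}{g_1}(y_2-y_1)k=2s\int\operatorname{sgn}(\eta)|\eta|^{2s-1}|\hat g|^2d\eta .
$$
H\"older's inequality gives
\begin{equation}\label{holder}
|\cP(g)|\le\|g\|_2^{2-\frac1s}\cE(g)^{\frac1{2s}},\qquad|\cJ(g)|\le2s\|g\|_2^{\frac1s}\cE(g)^{1-\frac1{2s}}.
\end{equation}
The two quantities can have opposite signs, as one sees by concentrating $\hat g$ near two frequencies. The next lemma limits this effect.

\begin{lemma}\label{vm}
We have $-\cJ(g)\cP(g)\le2s\kappa_s\|g\|_2^2\,\cE(g)$.
\end{lemma}

\begin{proof}
Let $\beta=2s-1$, so that $\kappa_s=(1-\beta)^2\beta^{2\beta/(1-\beta)}$. For a probability measure $\pi$ put $v=\int\operatorname{sgn}(\eta)|\eta|^\beta d\pi$. We must show that $-v\int\eta\,d\pi\le\kappa_s\int|\eta|^{1+\beta}d\pi$. If $v\ne0$, a dilation and a reflection reduce matters to $v=1$. It then suffices to integrate the inequality
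$$
\kappa_s|\eta|^{1+\beta}+\eta\ge A\big(\operatorname{sgn}(\eta)|\eta|^\beta-1\big),\qquad A=\beta^{-1}(1-\beta)^{1-\frac1\beta}.
$$
For $\eta\ge0$ it holds because $\max_{\eta\ge0}(A\eta^\beta-\eta)=A$. For $\eta<0$ it follows from the weighted arithmetic-geometric mean inequality
$$
\kappa_s|\eta|^{1+\beta}+A|\eta|^\beta\ge\Big(\frac{\kappa_s}{1-\beta}\Big)^{1-\beta}\Big(\frac A\beta\Big)^\beta|\eta|=|\eta| .\qedhere
$$
\end{proof}

\subsection{Pohozaev identities and consequences}
The ground state minimizes $(K+\om M)/\|\cdot\|_p^2$, and $K+\om M=\frac p2P$ at $\phi$ by \eqref{profile}. Differentiating the quotient along dilations in $x$ and in $y$, we find
\begin{equation}\label{poh}
K_x(\phi)=e_1P(\phi),\qquad K_y(\phi)=e_2P(\phi),\qquad\om M(\phi)=e_3P(\phi).
\end{equation}
For $v\in H^{1,s}\setminus\{0\}$ let $X,Y,Z,W$ be the values of $K_x,K_y,M,P$ at $v$, each divided by its value at $\phi$. Then
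\begin{equation}\label{gn}
W\le X^{e_1}Y^{e_2}Z^{e_3}.
\end{equation}
Indeed, \eqref{gn} is invariant under $v\mapsto c_0v(c_1x,c_2y)$. So we may assume $X=Y=Z=1$, and then it expresses the minimality of $\phi$.

For $p_m<p<6$ put $\alpha=\frac{\Gamma-1}{2s\Gamma}\in(0,1)$ and
\begin{equation}\label{Q}
Q=(K_y-e_2P)+\Gamma(K_x-e_1P)=K_y+\Gamma(K_x-P)=2\Gamma E-(\Gamma-1)K_y .
\end{equation}
By \eqref{poh}, we have $Q(v)=\Gamma P(\phi)\big(e_1X+(1-e_1)Y-W\big)$ and
\begin{equation}\label{split}
(\Gamma-1)K_y(v)=2\Gamma S_\om(\phi)\,\alpha Y,\qquad\Gamma\om M(v)=2\Gamma S_\om(\phi)(1-\alpha)Z .
\end{equation}

\begin{lemma}\label{var}
Let $p_m<p<p_s$ and $v\in H^{1,s}\setminus\{0\}$.
\begin{itemize}
\item[(i)] If $p<6$ and $Q(v)\le0$, then $Y^\alpha Z^{1-\alpha}\ge1$.
\item[(ii)] If $\gamma:=S_\om(\phi)-S_\om(v)>0$, then $\|v\|_p\ne\|\phi\|_p$. If moreover $\|v\|_p>\|\phi\|_p$, then $Q(v)\le-2\Gamma\gamma$ when $p<6$, and $K_x(v)-e_1P(v)\le-2e_1\gamma$ when $p\ge6$.
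\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{gn} and Young's inequality,
$$
e_1X+(1-e_1)Y\le W\le e_1X+(1-e_1)Y^\Gamma Z^{1+(2s-1)\Gamma}.
$$
Hence $(Y^\alpha Z^{1-\alpha})^{2s\Gamma}\ge1$.

(ii) Let $h(t)=t-1-\log t\ge0$ and $\gamma_0=2\gamma/P(\phi)$. By \eqref{poh},
$$
e_1(X-1)+e_2(Y-1)+e_3(Z-1)=W-1-\gamma_0 .
$$
Together with the logarithm of \eqref{gn}, this gives $e_1h(X)+e_2h(Y)+e_3h(Z)\le h(W)-\gamma_0$. In particular $W\ne1$. If $p\ge6$, then $e_1\ge1$ and we put $t=X$. If $p<6$, then $e_2>1-e_1$ and we put $t=e_1X+(1-e_1)Y$. In both cases $h(t)\le h(W)-\gamma_0$, since $h$ is convex. As $0\le h'\le1$ on $[1,\infty)$, the condition $W>1$ implies $\max\{t,1\}\le W-\gamma_0$, which is the claim.
\end{proof}

\section{Virial inequalities with a weight adapted to the solution}\label{s:3}

\subsection{Construction of the weight}\label{s:weight}
Let $f\in H^s(\R;\mathfrak h)$ be nonzero. Then $\rho=|f|^2$ is integrable, continuous, and vanishes at infinity. Define
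$$
A_r(y)=2\int_0^1(1-z)\rho(y+rz)\,dz,\qquad\rho^*=\sup_{r\in\R}A_r,\qquad a=\sqrt{\rho^*}.
$$
The function $\rho^*$ is positive, continuous, and vanishes at infinity. The map $\rho\mapsto\rho^*$ is $1$-Lipschitz on $L^\infty$. Moreover,
\begin{equation}\label{avg}
\rho\le\rho^*,\qquad\int_\Delta\rho\le2|\Delta|\,\rho^*(y)\quad\text{for every closed interval }\Delta\ni y .
\end{equation}
For $\la>0$ let $O_\la=\{\rho^*>\la\}$, a bounded open set. The letter $I$ always denotes a connected component of $O_\la$. Put
$$
\theta_\la=1\text{ on }O_\la,\qquad\theta_\la=\rho/\la\text{ off }O_\la,\qquad\Psi_\la(y)=\int_{-\infty}^y\theta_\la .
$$
Let $T_\la$ be the orthogonal projection of $L^2(\R)$ that replaces a function by its mean on each $I$ and leaves it unchanged off $O_\la$.

\begin{lemma}\label{weight}
We have $\int_I\rho=\la|I|$ for each $I$, and $\la\Psi_\la=F$ off $O_\la$. Suppose that $f$ depends continuously on $t$, and that $\p_tF=-J$ with $J\in C_tL^2$. Then
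$$
\la\|\Psi_\la(t_2)-\Psi_\la(t_1)\|_2\le\|F(t_2)-F(t_1)\|_2,\qquad\la\,\p_t\Psi_\la=-T_\la J\quad\text{in $L^2$, for a.e. }t .
$$
\end{lemma}

\begin{proof}
Let $U(y)=\la y^2/2-\int_0^yF$, let $\bar U$ be its convex envelope, and let $w=U-\bar U\ge0$. We have $w(y)=0$ exactly when $U$ lies above its tangent at $y$. Since
$$
U(y+r)-U(y)-rU'(y)=\tfrac12r^2(\la-A_r(y)),
$$
it follows that $\{w>0\}=O_\la$. The envelope is $C^1$ and affine on each $I$, and $w'=0$ off $O_\la$. Thus $F+w'=\la y-\bar U'$ equals $F$ off $O_\la$ and has slope $\la$ on each $I$. This proves the first two claims, and shows that $\la\Psi_\la=F+w'$.

Mark the objects at a second time with a tilde. Since $\theta_\la\le1$, with equality where $w>0$,
$$
\int(\Psi_\la-\tilde\Psi_\la)(w-\tilde w)'=-\int\big[(1-\tilde\theta_\la)w+(1-\theta_\la)\tilde w\big]\le0 .
$$
The $L^2$ bound follows. Locally in time the supports of $w$ stay in a fixed compact set. So $t\mapsto w(t)\in H^1$ is locally Lipschitz, and hence differentiable almost everywhere. Fix a time of differentiability. Since $w\ge0$, the derivative $w_t$ vanishes off $O_\la$. Therefore $w_t'$ vanishes a.e. off $O_\la$ and has mean zero on each $I$. On a compact subinterval of $I$ we have $\theta_\la=1$ at all nearby times, so $\la\p_t\Psi_\la=-J+w_t'$ is constant on $I$. Hence it equals $-T_\la J$.
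\end{proof}

For a large parameter $N$ we set
$$
\Av(\cdot)=\frac1N\int_{e^{-2N}}^{e^{-N}}(\cdot)\,\frac{d\la}\la,\qquad\Psi=\Av\Psi_\la,\qquad\theta=\Psi'=\Av\theta_\la .
$$
Then
\begin{equation}\label{bounds}
0\le\Psi\le e^{2N}\|f\|_2^2,\qquad0\le\theta\le1,\qquad\theta=1\ \text{ on }\{\rho\ge e^{-N}\}.
\end{equation}
With $\tilde\rho=\min\{\max\{\rho^*,e^{-2N}\},e^{-N}\}$, we have the formula
\begin{equation}\label{theta}
N\theta=\log(e^{2N}\tilde\rho)+m\rho,\qquad m:=N\Av\big(\la^{-1}\mathbf 1_{\R\setminus O_\la}\big)=\frac1{\tilde\rho}-e^N .
\end{equation}
If $f_n\to f$ in $H^s$, then $\theta_n\to\theta$ uniformly by \eqref{theta}. The convergence also holds in $L^1$, because $\theta\ge0$ and $\int\theta$ is a fixed multiple of $\|f\|_2^2$. So $\Psi_n\to\Psi$ in $W^{1,\infty}$. Consequently the virial functional
$$
\cV(f)=\int\Psi j=\im\,(f',\Psi f)_{H^{-1/2},H^{1/2}}
$$
is continuous on $H^s\setminus\{0\}$, and by interpolation
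\begin{equation}\label{Vbound}
|\cV(f)|\le C(N,\|f\|_2)\,(1+\cE(f))^{\frac1{2s}} .
\end{equation}

\subsection{Oscillation estimates}
In the rest of this section $f\in H^1(\R;\mathfrak h)$ is nonzero. Define
$$
\Omega(y,h)=\sup_{z\ne0}\min\Big\{1,\frac h{|z|}\Big\}|f(y+z)-f(y)|,\qquad G(y)^2=\int_0^\infty\Omega(y,h)^2\frac{dh}{h^{1+2s}} .
$$
We use the following elementary facts freely. The function $\Omega(y,h)$ is nondecreasing in $h$, and $\Omega(y,h)/h$ is nonincreasing. If $|y_1-y_2|\le h$, then $|\delta f|\le\Omega(y_1,h)$ and $\Omega(y_2,h)\le3\Omega(y_1,h)$. Finally, $\Omega(y,h)\lesssim h^sG(y)$. Part (ii) of the next lemma is in the spirit of Kinnunen's theorem on maximal functions \cite{Ki}.

\begin{lemma}\label{oscl}
\textup{(i)} $\int G^2\lesssim\cE(f)$.

\textup{(ii)} $|a(y_1)-a(y_2)|\lesssim\Omega(y_1,|y_1-y_2|)$.

\textup{(iii)} $\|\theta'\|_2\le C_N\|f'\|_2$ and $\|\sqrt\rho\,\theta'\|_2\lesssim N^{-1}\|f'\|_2$.
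\end{lemma}

\begin{proof}
(i) Let $o(y,h)=\sup_{|z|\le h}|f(y+z)-f(y)|$. Then $\Omega(y,h)\le2\sum_{n\ge0}2^{-n}o(y,2^nh)$. As $s<1$, it suffices to prove the bound with $o$ in place of $\Omega$. Fix $\sigma\in(\frac12,s)$. The embedding $H^\sigma\subset L^\infty$ on an interval, after subtracting the mean and rescaling, gives
$$
o(y,h)^2\lesssim h^{2\sigma-1}\iint_{[y-h,y+h]^2}\frac{|\delta f|^2}{|y_1-y_2|^{1+2\sigma}} .
$$
Integrate against $h^{-1-2s}dy\,dh$. For fixed $y_1,y_2$ we have $h\ge|y_1-y_2|/2$, and $y$ ranges over a set of length at most $2h$. The result is at most $C\iint|\delta f|^2k$.

(ii) Let $h=|y_1-y_2|$. If $|r|\le h$, the triangle inequality in $L^2(2(1-z)dz)$ gives $\sqrt{A_r(y_2)}\le a(y_1)+3\Omega(y_1,h)$. If $|r|>h$, we use
$$
A_r'(y)=\frac2r\int_0^1\big(\rho(y+rz)-\rho(y)\big)dz .
$$
For $y$ between $y_1$ and $y_2$, the integrand is at most $C\Omega(y_1,|r|)(|f(y+rz)|+|f(y)|)$ in absolute value. Integrating in $y$ and using \eqref{avg}, we get
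$$
|A_r(y_2)-A_r(y_1)|\lesssim\frac h{|r|}\Omega(y_1,|r|)\,a(y_1)\le\Omega(y_1,h)\,a(y_1).
$$
Thus $a(y_2)\le a(y_1)+C\Omega(y_1,h)$. Now exchange $y_1$ and $y_2$.

(iii) The quotient $\Omega(y,h)/h$ is bounded by the Hardy--Littlewood maximal function of $|f'|$. So (ii) gives $\|a(\cdot+h)-a\|_2\lesssim|h|\,\|f'\|_2$, that is, $\|a'\|_2\lesssim\|f'\|_2$. On $\{\rho^*\ge e^{-N}\}$ we have $\theta'=0$ a.e. Elsewhere $\rho\le\tilde\rho$, and \eqref{theta} gives $N|\theta'|\le2(|a'|+|f'|)/\sqrt{\tilde\rho}$.
\end{proof}

Let $d(y)=d_\la(y)$ be the distance from $y$ to $\R\setminus O_\la$. All errors created at the boundary of $O_\la$ will be controlled by
$$
R_I=\sqrt\la\int_I\Omega(y,d(y))\,d(y)^{-2s}dy,\qquad R_\la=\sum_IR_I .
$$
For a single $\la$ this quantity need not be small. It is small on average.

\begin{lemma}\label{coarea}
We have $\Av R_\la\lesssim N^{-1}\cE(f)$. For each $I$, with $\ell=|I|$,
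\begin{equation}\label{loc}
\begin{gathered}
\sqrt\la\,\ell^{1-2s}\osc_If\lesssim R_I,\qquad\int_I(|f|+\sqrt\la)\,\Omega(y,d)\,d^{-2s}\lesssim R_I,\\
\int_I(|f|+\sqrt\la)\,d^{1-2s}\lesssim\sqrt\la\,\ell^{2-2s}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Fix $y$ and $n\in\mathbb Z$. If $2^{n-1}<d_\la(y)\le2^n$, then Lemma \ref{oscl}(ii) gives
$$
a(y)-C\Omega(y,2^n)\le\sqrt\la<a(y).
$$
The integral of $\la^{-1/2}$ over these $\la$ is therefore at most $C\Omega(y,2^n)$. Hence
$$
\int_0^\infty R_\la\frac{d\la}\la\lesssim\int\sum_n\Omega(y,2^n)^2\,2^{-2sn}\,dy\lesssim\int G^2\lesssim\cE(f).
$$
The first bound in \eqref{loc} holds because $\osc_If\le8\Omega(y,d(y))$ on the middle half of $I$. For the other two, divide $I$ into intervals $\Delta$ on which $|\Delta|\le d\le2|\Delta|$. On each $\Delta$, both $d$ and $\Omega(y,d(y))$ are comparable to constants. Also $\int_\Delta|f|\le2\sqrt\la|\Delta|$, by \eqref{avg} at the nearest endpoint of $I$.
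\end{proof}

\subsection{The dispersive term}

\begin{lemma}\label{stress}
We have $B(\theta,f)\le(2s+CN^{-1})\,\cE(f)$.
\end{lemma}

\begin{proof}
By linearity $B(\theta,f)-2s\cE(f)=\frac12\iint(\Av b_\la)\,k$, where
$$
b_\la=\Big((1+2s)\bar\theta_\la-\frac{\theta_\la(y_1)+\theta_\la(y_2)}2-2s\Big)|\delta f|^2+\frac12\,\delta\theta_\la\,\delta\rho .
$$
If both points lie in $O_\la$, then $b_\la\le0$.

If neither point lies in $O_\la$, then $\la\ge\la_*:=\max\{\rho^*(y_1),\rho^*(y_2)\}$. Lemma \ref{weight} and \eqref{avg} give $\bar\theta_\la\le2\la_*/\la$. Moreover $\delta\theta_\la\,\delta\rho=(\delta\rho)^2/\la\le4|\delta f|^2\la_*/\la$. Since $\int_{\la_*}^\infty\la_*\la^{-2}d\la=1$, these pairs contribute at most $CN^{-1}\cE(f)$.

If $y_1\in O_\la$ and $y_2\notin O_\la$, then $|y_1-y_2|\ge d=d(y_1)$ and
$$
b_\la\lesssim(|f_1|+\sqrt\la)|\delta f|\le(|f_1|+\sqrt\la)\,\Omega(y_1,d)\frac{|y_1-y_2|}d .
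$$
Multiply by $k$ and integrate, first in $y_2$, using $2s>1$, and then in $y_1$, using \eqref{loc}. The result is at most $CR_\la$, and Lemma \ref{coarea} completes the proof.
\end{proof}

\subsection{The motion of the weight}
By Lemma \ref{weight}, the time dependence of $\Psi$ contributes to the derivative of $\cV$ the term
\begin{equation}\label{drift}
-\Av\Big(\frac1\la\int j\,T_\la J\Big)=-\frac1N\int mJj-\Av\sum_I\frac{J_Ij_I}{\la|I|},\qquad J_I=\int_IJ,\quad j_I=\int_Ij .
\end{equation}
We estimate the two parts in turn. Only the second one is of the size of the kinetic energy.

\begin{lemma}\label{diag}
We have $|\int mJj|\lesssim\cE(f)$, uniformly in $N$.
\end{lemma}

\begin{proof}
Since $\int mJj=\im\int\dpr{f'}{mJf}$, it suffices to bound $mJf$ in $\dot H^{1-s}$, that is, to prove
\begin{equation}\label{dual}
\iint|\delta(mJf)|^2\,|y_1-y_2|^{2s-3}\lesssim\int G^2 .
\end{equation}
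Write $J=2\int_0^\infty J_z\,k(z)\,dz$, where $J_z(y)=\int_{y-z}^y\im\dpr{f(\xi+z)}{f(\xi)}d\xi$. This last integrand is bounded by $|f(\xi+z)-f(\xi)|$ times the smaller of $|f(\xi)|$ and $|f(\xi+z)|$. It is also bounded by $|f(\xi)||f(\xi+z)|$. With $h=|y_1-y_2|$, we deduce from \eqref{avg} that
$$
|J_z(y)|\lesssim z\,a(y)\min\{\Omega(y,z),a(y)\},\qquad|\delta J_z|\lesssim h\,a_1\,\Omega(y_1,z)\quad\text{if }h\le z .
$$
By symmetry we only consider pairs with $a_1\le a_2$. Let $z_0=(a_1/G(y_1))^{1/s}$, so that $\Omega(y_1,z)\lesssim a_1(z/z_0)^s$. Integration in $z$ gives
$$
|J(y_1)|\lesssim a_1^2z_0^{1-2s},\qquad|\delta J|\lesssim a_2\big(\Theta(y_1,h)+\Theta(y_2,h)\big),
$$
where $\Theta(y,h)=\int_0^\infty\min\{z,h\}\,\Omega(y,z)z^{-1-2s}dz$.

By its definition, $m$ satisfies $0\le m\le a^{-2}$ and $|\delta m|\le|\delta(a^{-2})|$. Hence $|mf|\le1/a$, and Lemma \ref{oscl}(ii) gives $|\delta(mf)|\lesssim\Omega(y_1,h)/a_1^2$. Thus $|\delta(mf)|\lesssim a_1^{-1}\min\{1,(h/z_0)^s\}$. Since $\delta(mJf)=m_2f_2\,\delta J+J(y_1)\,\delta(mf)$, we obtain
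$$
|\delta(mJf)|\lesssim\Theta(y_1,h)+\Theta(y_2,h)+a_1z_0^{1-2s}\min\{1,(h/z_0)^s\}.
$$
As $\frac12<s<1$, the square of the last term has integral $Ca_1^2z_0^{-2s}=CG(y_1)^2$ against $h^{2s-3}dh$. For the other terms, note that
$$
h^{s-1}\Theta(y,h)=\int_0^\infty\min\{(z/h)^{1-s},(h/z)^s\}\,z^{-s}\Omega(y,z)\frac{dz}z .
$$
Young's inequality on $((0,\infty),dz/z)$ gives $\int_0^\infty\Theta(y,h)^2h^{2s-3}dh\lesssim G(y)^2$. This proves \eqref{dual}.
\end{proof}

Put $\cE_I=\frac12\iint_{I\times I}|\delta f|^2k$, so that $\sum_I\cE_I\le\cE(f)$.

\begin{lemma}\label{block}
For $0<\tau<\frac14$, every $\la>0$ and every $I$,
$$
-\frac{J_Ij_I}{\la|I|}\le(2s\kappa_s+C\sqrt\tau)\,\cE_I+C_\tau R_I .
$$
\end{lemma}

\begin{proof}
We compare $f$ with a function supported in $\bar I$, and apply Lemma \ref{vm} to that function. Let $I=(y_-,y_+)$, let $\ell=|I|$, and let $\bar f$ be the mean of $f$ on $I$. Then $|\bar f|\le\sqrt\la$ and $|f(y_\pm)|\le\sqrt\la$. The number $D=\max_\pm|f(y_\pm)-\bar f|$ satisfies
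\begin{equation}\label{D}
D\le2\sqrt\la,\qquad\sqrt\la\,D\,\ell^{1-2s}\lesssim R_I,
\end{equation}
by \eqref{loc}. Let $L:\bar I\to\mathfrak h$ be continuous, equal to $\bar f$ where $d\ge\tau\ell$, and affine on the two remaining intervals, with $L(y_\pm)=f(y_\pm)$. Then $|L|\le\sqrt\la$ and $|L'|\le D/(\tau\ell)$. Define
$$
g=(f-L)\mathbf 1_I\in H^1(\R;\mathfrak h).
$$

\emph{Mass and kinetic energy.} We have $\|f-\bar f\|_{L^2(I)}^2\le\la\ell$ and $\|L-\bar f\|_{L^2(I)}^2\le8\tau\la\ell$. Hence
\begin{equation}\label{g1}
\|g\|_2^2\le(1+C\sqrt\tau)\la\ell .
\end{equation}
Comparison with the nearest endpoint gives $|g(y)|\le\Omega(y,d)+\frac{2d}{\tau\ell}\Omega(y,\ell)\le C_\tau\Omega(y,d)$. Also $|g|\le|f|+\sqrt\la$. By \eqref{loc},
\begin{equation}\label{g2}
\ell^{-2s}\|g\|_2^2\le\int_I|g|^2d^{-2s}\le C_\tau R_I .
\end{equation}
This controls the part of $\cE(g)$ that comes from $I\times(\R\setminus I)$. By \eqref{D} we also have $\iint_{I\times I}|\delta L|^2k\le C_\tau D^2\ell^{1-2s}\le C_\tau R_I$. Therefore
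\begin{equation}\label{g3}
\cE(g)\le(1+\tau)\cE_I+C_\tau R_I .
\end{equation}

\emph{Momentum.} Integration by parts gives $j_I-\cP(g)=\im\int_I\dpr{L'}{2g+L}$, so
\begin{equation}\label{g4}
|j_I-\cP(g)|\le C_\tau\sqrt\la\,D .
\end{equation}

\emph{Current.} We claim that
\begin{equation}\label{g5}
|J_I-\cJ(g)|\le C_\tau\la\,\ell^{2-2s}.
\end{equation}
By Fubini's theorem, $J_I=2\iint_{y_1<y_2}|I\cap(y_1,y_2)|\,\im\dpr{f_2}{f_1}k$. If a contributing pair is not in $I\times I$, then $[y_1,y_2]$ contains $y_-$ or $y_+$. By \eqref{avg},
$$
\int_{y_\pm-z}^{y_\pm}|f(\xi)||f(\xi+z)|\,d\xi\le2\la z .
$$
So these pairs contribute at most $C\la\int_0^\infty\min\{\ell,z\}z^{-2s}dz\lesssim\la\ell^{2-2s}$. By antisymmetry, the contribution of $I\times I$ differs from $\cJ(g)$ by
$$
2\lim_{\eps\to0}\im\int_I\Big\langle\int_{I\cap\{|y_2-y_1|>\eps\}}L_2\,(y_2-y_1)k\,dy_2,\ g_1+\tfrac12L_1\Big\rangle dy_1 .
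$$
Write $L_2=\delta L+L_1$ and use that $zk(z)$ is odd. The inner integral is then bounded by
$$
C\|L'\|_\infty\ell^{2-2s}+C\sqrt\la\,d(y_1)^{1-2s}\le C_\tau\sqrt\la\,d(y_1)^{1-2s}.
$$
The last bound in \eqref{loc} now gives \eqref{g5}.

\emph{Conclusion.} By Lemma \ref{vm}, \eqref{g4} and \eqref{g5},
$$
-\frac{J_Ij_I}{\la\ell}\le2s\kappa_s\frac{\|g\|_2^2}{\la\ell}\cE(g)+C_\tau\Big(\ell^{1-2s}|\cP(g)|+\frac{\sqrt\la\,D}{\la\ell}|\cJ(g)|+\sqrt\la\,D\,\ell^{1-2s}\Big).
$$
By \eqref{holder} and \eqref{g2}, the first term in the bracket is at most $C_\tau R_I^{1-\frac1{2s}}\cE(g)^{\frac1{2s}}$. By \eqref{D} we have $(\sqrt\la D)^{2s}(\la\ell)^{1-2s}\lesssim R_I$. So \eqref{holder} and \eqref{g1} bound the second term by $CR_I^{\frac1{2s}}\cE(g)^{1-\frac1{2s}}$. The third is at most $CR_I$. By Young's inequality the whole error is at most $\tau\cE(g)+C_\tau R_I$. It remains to insert \eqref{g1} and \eqref{g3}.
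\end{proof}

\subsection{The virial inequalities}
For a nonzero solution $u$, let $\cV_y(t)=\cV(f)$ with $f(y)=u(t,\cdot,y)$, and let $\cV_x(t)=\cV(f)$ with $f(x)=u(t,x,\cdot)$. We write $\eps_N$ for numbers that are independent of time and tend to $0$ as $N\to\infty$.

\begin{proposition}\label{virial}
Let $u\in C_tH^1(\R^2)$ be a nonzero solution of \eqref{eq}. Then $\cV_x$ and $\cV_y$ are locally Lipschitz. If $p\le6$, then for a.e. $t$
\begin{equation}\label{viry}
\frac1{2s}\cV_y'\le K_y-e_2P+\kappa_sK^\sharp+\eps_N(M+K),
\end{equation}
with $K^\sharp=K_y$. If $u$ is even in $y$, one may take instead $K^\sharp=\Av\sum_{I\not\ni0}\cE_I\le K_y$. If $p\le2+4s$, then for a.e. $t$
\begin{equation}\label{virx}
\frac12\cV_x'\le K_x-e_1P+\eps_N(M+K).
\end{equation}
Here $\eps_N$ depends only on $N$, $s$ and $p$.
\end{proposition}

\begin{proof}
In either direction, the increment of the functional between $t$ and $t+h$ is
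$$
\int\Psi(t)\big(j(t+h)-j(t)\big)+\int\big(\Psi(t+h)-\Psi(t)\big)j(t+h).
$$
By Lemma \ref{oscl}(iii), Lemma \ref{ident} applies to the first term. Lemma \ref{weight} applies to the second, and $j\in C_tL^2$. Both terms are $O(h)$, locally uniformly in $t$. By Fubini's theorem and dominated convergence in $\la$, for a.e. $t$ we have
$$
\cV_y'=B(\theta,f)-\frac{p-2}p\int_{\R^2}\theta|u|^p-\Av\Big(\frac1\la\int j\,T_\la J\Big).
$$
The first term is bounded in Lemma \ref{stress}. By \eqref{drift} and Lemmas \ref{coarea}, \ref{diag} and \ref{block}, the last term is at most
$$
2s\kappa_s\Av\sum_I\cE_I+\big(C\sqrt\tau+C_\tau N^{-1}\big)K_y .
$$
We let $\tau$ tend to $0$ slowly as $N\to\infty$. If $u$ is even in $y$, then $O_\la$ is symmetric and $j$ is odd. A component containing $0$ then has $j_I=0$, and it can be omitted from the sum.

For the nonlinear term, the Gagliardo--Nirenberg inequality in $x$ reads
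$$
\int|u|^pdx\lesssim\rho^{\frac{p-2}2}\,\rho^{1-e_1}\Big(\int|u_x|^2dx\Big)^{e_1}.
$$
Since $e_1\le1$, it follows that
\begin{equation}\label{slice}
\int_{\{\rho<\la\}}\int_\R|u|^p\,dx\,dy\lesssim\la^{\frac{p-2}2}(M+K).
\end{equation}
By \eqref{bounds} we get $\frac{p-2}p\int\theta|u|^p\ge2se_2P-\eps_N(M+K)$. This proves \eqref{viry}.

In the direction $x$, the motion of the weight contributes $-2\Av(\la^{-1}\|T_\la j\|_2^2)\le0$. By Lemma \ref{oscl}(iii), the dispersive term is at most $(2+CN^{-1})K_x$. The Gagliardo--Nirenberg inequality in $y$ has the exponent $e_2$ in place of $e_1$. So the analogue of \eqref{slice} holds when $e_2\le1$, that is, when $p\le2+4s$. This proves \eqref{virx}.
\end{proof}

\section{Blow-up and strong instability of the waves}\label{s:4}

For negative energy and $p>p_1$, the term $\kappa_sK^\sharp$ in \eqref{viry} is absorbed directly by \eqref{Q}. Near the ground state this is not possible, because $Q(\phi)=0$. There we use the fact that, for even solutions, the moving components come in pairs.

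\begin{lemma}\label{key}
Let $p<6$, and let $u$ be the solution with datum $u_0\in H^{1,s}$. Assume one of the following:
\begin{itemize}
\item[(1)] $p>p_1$ and $E(u_0)<0$;
\item[(2)] $p\ge p_2$, $u_0$ is even in $y$, $S_\om(u_0)<S_\om(\phi)$ and $\|u_0\|_p>\|\phi\|_p$.
\end{itemize}
Then there are $c>0$, independent of $N$, and $\eps_N\to0$, both depending on $u_0$, such that for all $t\ge0$ in the lifespan
\begin{equation}\label{keyineq}
\frac{\cV_y(t)-\cV_y(0)}{2s}\le\int_0^t\Big[-\Gamma(K_x-e_1P)-c(1+K_y)+\eps_N(1+K)\Big]dt' .
\end{equation}
\end{lemma}

\begin{proof}
Both assumptions are open conditions, the second within the class of even functions. The constants below depend on the datum only through upper bounds for $M$ and $|E|$, and a positive lower bound for $-E$ or for $\gamma=S_\om(\phi)-S_\om(u_0)$. By Proposition \ref{lwp} and the continuity of $\cV$, we may therefore assume that $u_0\in H^1(\R^2)$. In view of \eqref{viry} and \eqref{Q}, it suffices to prove that at each time
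\begin{equation}\label{goal}
Q(u)+\kappa_sK^\sharp\le-c(1+K_y)+\eps_N(1+K).
\end{equation}
In both cases $\Gamma-1>\kappa_s$, and
\begin{equation}\label{crude}
Q(u)+\kappa_sK_y=2\Gamma E-(\Gamma-1-\kappa_s)K_y .
\end{equation}
This proves \eqref{goal} in case (1).

Consider case (2). The solution stays even by uniqueness. By Lemma \ref{var}(ii) and continuity, $\|u(t)\|_p>\|\phi\|_p$ at all times, and so $Q(u(t))\le-2\Gamma\gamma$. Fix $t$ and $\la\le e^{-N}$. With $f(y)=u(t,\cdot,y)$, set
$$
v=\big(1-\sqrt\la/|f|\big)_+f,\qquad v_I=v\mathbf 1_I .
$$
Then $v$ vanishes off $O_\la$. The factor in front of $f$ lies in $[0,1]$ and depends only on $y$, so
$$
\sum_IM(v_I)\le M(u),\qquad\sum_IK_x(v_I)\le K_x(u).
$$
The map $\xi\mapsto(1-\sqrt\la/|\xi|)_+\xi$ is $1$-Lipschitz on $\mathfrak h$, being the identity minus the projection onto a ball. Hence $|\delta v|\le|\delta f|$, and $|v|^2\le|f|\,\Omega(y,d)$ on $I$. By \eqref{loc},
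\begin{equation}\label{vI}
K_y(v_I)\le\cE_I+CR_I .
\end{equation}
On $\{\rho\ge\sqrt\la\}$ the factor is at least $1-\la^{1/4}$. On $\{\rho<\sqrt\la\}$ we use \eqref{slice}. Since $P=K-2E$, we find $\sum_IP(v_I)\ge P(u)-\eps_N(1+K)$. Altogether,
$$
\sum_IQ(v_I)\le Q(u)+r_\la\le-2\Gamma\gamma+r_\la,\qquad r_\la:=CR_\la+\eps_N(1+K).
$$

We claim that
\begin{equation}\label{claim}
Q(u)+\kappa_s\sum_{I\not\ni0}\cE_I\le-2\Gamma\gamma+Cr_\la .
\end{equation}
If $r_\la\ge\Gamma\gamma$, this holds with $C=2(|E|+\gamma)/\gamma$, because the left hand side is at most $2\Gamma E$ by \eqref{crude}. If $r_\la<\Gamma\gamma$, then $Q(v_{I_0})<0$ for some component $I_0$. By Lemma \ref{var}(i), the ratios $Y,Z$ associated with $v_{I_0}$ satisfy $Y^\alpha Z^{1-\alpha}\ge1$. Put $\vartheta_I=1$ if $0\in I$, and $\vartheta_I=\vartheta:=1-\frac{\kappa_s}{\Gamma-1}$ otherwise. By \eqref{Q},
\begin{equation}\label{sum}
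2\Gamma S_\om(u)-Q(u)-\kappa_s\sum_{I\not\ni0}\cE_I\ge\sum_I\big[\vartheta_I(\Gamma-1)\cE_I+\Gamma\om M(v_I)\big].
\end{equation}
All terms on the right are nonnegative. By \eqref{vI} and \eqref{split}, the term of $I_0$ is at least
$$
2\Gamma S_\om(\phi)\big(\alpha\vartheta_{I_0}Y+(1-\alpha)Z\big)-CR_\la\ge2\Gamma S_\om(\phi)\,\vartheta_{I_0}^\alpha-CR_\la .
$$
If $0\in I_0$, then $\vartheta_{I_0}=1$. If $0\notin I_0$, then $-I_0$ is a different component with an equal term, and the condition $p\ge p_2$ says precisely that $2\vartheta^\alpha\ge1$. In both cases the right hand side of \eqref{sum} is at least $2\Gamma S_\om(\phi)-CR_\la$. This proves \eqref{claim}.

Averaging \eqref{claim} in $\la$ and using Lemma \ref{coarea}, we obtain
$$
Q(u)+\kappa_sK^\sharp\le-2\Gamma\gamma+\eps_N(1+K).
$$
The left hand side is also bounded by \eqref{crude}. A convex combination of the two bounds, with a small weight on \eqref{crude}, gives \eqref{goal}.
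\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
In Theorem \ref{T2}(i), Lemma \ref{var}(ii) and continuity give $\|u(t)\|_p<\|\phi\|_p$ at all times. So $K=2E+P$ is bounded, and the solution is global.

We turn to blow-up. The hypotheses are invariant under $u(t)\mapsto\bar u(-t)$, so it suffices to exclude a solution on $[0,\infty)$. Suppose that there is one.

If $p\ge6$ and (c) holds, then $K_x-e_1P$ is bounded above by a negative constant. In Theorem \ref{T1} this is because $K_x-e_1P\le2E$, and in Theorem \ref{T2} it follows from Lemma \ref{var}(ii). Then \eqref{glassey} contradicts $\Sigma\ge0$.

In all other cases we find a function $\Phi$ and a constant $c_0>0$ such that
\begin{equation}\label{decay}
\Phi(t)\le\Phi(0)-c_0\int_0^t(1+K)\,dt'\qquad(t\ge0).
\end{equation}
In case (b) of Theorem \ref{T1} we have $e_2>1+\kappa_s$. The right hand side of \eqref{viry} is then at most
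$$
2e_2E-(e_2-1-\kappa_s)K+\eps_N(M+K).
$$
We integrate in time, approximate $u_0$ by $H^1$ data, and fix $N$ large. This gives \eqref{decay} for $\Phi=\cV_y$.

There remains the case where $p<6$ and (a) or (c) holds. Under (a), the integrated form of \eqref{virx} holds for $u$, by the same approximation. Under (c) we redefine $\cV_x=\Sigma'/4$, and \eqref{virx} holds by \eqref{glassey}. For $0<\nu<\Gamma$ put
$$
\Phi=\frac1{2s}\cV_y+\frac{\Gamma-\nu}2\cV_x .
$$
We have $K_x-e_1P=(1-e_1)K_x-e_1K_y+2e_1E$. So Lemma \ref{key} gives
$$
\Phi(t)-\Phi(0)\le\int_0^t\Big[-\nu(1-e_1)K_x+\nu e_1(K_y-2E)-c(1+K_y)+\eps_N(1+K)\Big]dt' .
$$
Fixing first $\nu$ small and then $N$ large, we obtain \eqref{decay}.

Finally, let $q=\frac{2s}{2s-1}>2$ and $\zeta(t)=(1-t/T)^q$ on $[0,T]$. Then $-\zeta'=qT^{-1}\zeta^{\frac1{2s}}$. Multiplying \eqref{decay} by $-\zeta'$ and integrating, we get
$$
c_0\int_0^T\zeta(1+K)\,dt\le\Phi(0)+\int_0^T\zeta'\Phi\,dt .
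$$
From here on, constants may depend on $u_0$ and $N$, but not on $T$. By \eqref{Vbound}, the functionals built from the weight $\Psi$ are bounded by $C(1+K)^{\frac1{2s}}$. By Young's inequality, their contribution to the last integral is at most
$$
\frac CT\int_0^T\big(\zeta(1+K)\big)^{\frac1{2s}}dt\le\frac{c_0}2\int_0^T\zeta(1+K)\,dt+CT^{1-q}.
$$
If $\cV_x=\Sigma'/4$, its contribution is a positive multiple of
$$
\int_0^T\zeta'\Sigma'\,dt=\frac qT\Sigma(0)-\int_0^T\zeta''\Sigma\,dt\le\frac qT\Sigma(0).
$$
We conclude that
$$
\frac{c_0T}{2(q+1)}\le\Phi(0)+CT^{1-q}+CT^{-1}\qquad\text{for all }T>0 .
$$
This is false for large $T$, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BIK} Y. Bahri, S. Ibrahim, H. Kikuchi, \emph{Remarks on solitary waves and Cauchy problem for half-wave-Schr\"odinger equations}, Commun. Contemp. Math. 23 (2021).

\bibitem{BC} H. Berestycki, T. Cazenave, \emph{Instabilit\'e des \'etats stationnaires dans les \'equations de Schr\"odinger et de Klein--Gordon non lin\'eaires}, C. R. Acad. Sci. Paris 293 (1981), 489--492.

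\bibitem{BHL} T. Boulenger, D. Himmelsbach, E. Lenzmann, \emph{Blowup for fractional NLS}, J. Funct. Anal. 271 (2016), 2569--2603.

\bibitem{C} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem{EHP} A. Esfahani, H. Hajaiej, A. Pomponio, \emph{New insights into the solutions of a class of anisotropic nonlinear Schr\"odinger equations on the plane}, arXiv:2405.11199.

\bibitem{G} R. T. Glassey, \emph{On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations}, J. Math. Phys. 18 (1977), 1794--1797.

\bibitem{GHS} T. Gou, H. Hajaiej, A. G. Stefanov, \emph{On the solitary waves for anisotropic nonlinear Schr\"odinger models on the plane}, arXiv:2303.03312.

\bibitem{Ki} J. Kinnunen, \emph{The Hardy--Littlewood maximal function of a Sobolev function}, Israel J. Math. 100 (1997), 117--124.

\bibitem{L} Y. Lan, \emph{Blow-up dynamics for $L^2$-critical fractional Schr\"odinger equations}, Int. Math. Res. Not. (2022).

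\bibitem{ND} N. U. C. Nguyen, V. D. Dinh, \emph{Finite-time blow-up for the radial mass-critical fractional nonlinear Schr\"odinger equation}, arXiv:2611.22003.

\bibitem{OT} T. Ogawa, Y. Tsutsumi, \emph{Blow-up of $H^1$ solution for the nonlinear Schr\"odinger equation}, J. Differential Equations 92 (1991), 317--330.

\bibitem{Pa} J. Park, \emph{Finite-time blow-up for the mass-critical half-wave equation with negative energy}, arXiv:2607.28194.

\bibitem{PV} F. Planchon, L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 261--290.

\bibitem{Xu} H. Xu, \emph{Unbounded Sobolev trajectories and modified scattering theory for a wave guide nonlinear Schr\"odinger equation}, Math. Z. 286 (2017), 443--489.

\bibitem{Y} B. Yang, \emph{Finite-time blowup for the 3D focusing cubic nonlinear Schr\"odinger equation}, arXiv:2611.40675.

\bibitem{Z} \emph{Finite-time blowup for focusing nonlinear Schr\"odinger equations with $0<s_c\le1/2$}, preprint, arXiv:2612.14554.

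\end{thebibliography}

\end{document}
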